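\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcB}{\mathscr{B}}
\newcommand{\mcF}{\mathscr{F}}
\newcommand{\mcP}{\mathscr{P}}
\newcommand{\mcS}{\mathscr{S}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of the homogenisation theorem\\
for dilute nematic colloids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Canevari and Zarnescu proved that surface anchoring on a dilute family of
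small inclusions acts on a nematic liquid crystal, in the limit, as an extra
bulk potential: every isolated local minimiser of the homogenised
Landau-de Gennes energy is a strong limit of local minimisers of the energies
with inclusions. We give a short, self-contained proof, based on two
inequalities. The first, obtained by scaling, compares a map with its traces
on the inclusions. The second yields the existence of minimisers, the
identification of their limit and their strong convergence. Neither convexity
of the inclusions nor Lipschitz continuity of the anchoring density is needed.
\end{abstract}

\section{Introduction}

A small amount of solid particles, dispersed in a nematic liquid crystal, can
change the bulk behaviour of the material. The particles occupy little volume,
but their total area is large, and the molecules of the host interact with all
of it. Effective models for dilute suspensions were derived by Calderer,
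DeSimone, Golovaty and Panchenko~\cite{CDGP} for quadratic surface energies,
and by Canevari and Zarnescu~\cite{CZ} for surface energies of quartic growth
and arbitrary sign. The result of~\cite{CZ} was extended to polydisperse
suspensions in~\cite{CZ2}, and its effective energy has been used to study
doped nematics and cholesterics~\cite{RAM}. The purpose of this note is to give
a simpler proof of that result.

\medskip
In the Landau-de Gennes theory, the state of the host is a map with values in
the space $\mcS_0$ of real, symmetric, traceless $3\times3$ matrices, normed by
$|Q|^2:=\tr(Q^2)$. The container is a bounded Lipschitz domain
$\Omega\subseteq\R^3$. The inclusions are copies of a reference particle
$\mcP$, scaled by $\eps^\alpha$, rotated by matrices $R^i_\eps$ and placed at
points $x^i_\eps$:
\[
 \mcP^i_\eps:=x^i_\eps+\eps^\alpha R^i_\eps\mcP,\qquad
 \mcP_\eps:=\bigcup_{i=1}^{N_\eps}\mcP^i_\eps,\qquad
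 \Omega_\eps:=\Omega\setminus\mcP_\eps .
\]
The free energy has an elastic, a bulk and a surface term,
\begin{equation}\label{eq:F}
 \mcF_\eps[Q]:=\int_{\Omega_\eps}\bigl(f_e(\nabla Q)+f_b(Q)\bigr)\dd x
 +\eps^{3-2\alpha}\int_{\partial\mcP_\eps}f_s(Q,\nu)\dd\sigma ,
\end{equation}
where $\nu$ is the unit normal pointing into the inclusions. As $\eps\to0$, the
surface term turns into a bulk potential. The difficulty is that quartic growth
is critical for traces of $H^1$ maps. As shown in~\cite{CZ}, energies of this
type may be neither bounded below nor weakly lower semi-continuous.

\medskip
The proof in~\cite{CZ}, which is also followed in~\cite{CZ2}, finds the limit
of the surface term in four steps: a trace inequality on shells, proved by a
bi-Lipschitz change of variables and radial integration; convergence for
Lipschitz maps; an approximate equicontinuity estimate; and approximation in
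$H^1$. It then uses three semi-continuity arguments, one for fixed $\eps$, one
for $\eps\to0$, and one, completed by equi-integrability, to pass from weak to
strong convergence.

We replace the four steps by one estimate (Lemma~\ref{lem:unfold}): the values
of a map on the boundary of an inclusion are close in $L^4$ to its values in
the surrounding cell. Here criticality helps. The critical trace and Sobolev
inequalities are both scale-invariant, so the first can be used on the
inclusion and the second on the much larger cell, with no analysis of the
region in between. We replace the three semi-continuity arguments by one lower
bound with a remainder (Proposition~\ref{prop:lower}), which comes from Fatou's
lemma, and we apply it on a ball of $H^1(\Omega)$ that does not depend
on~$\eps$.

The ingredients have precedents. The operator $T_\eps$ below is a non-periodic
variant of the boundary unfolding operators of~\cite{CDZ,OH}, and the use of
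the scale-invariant Sobolev-Poincar\'e inequality for unfolding near small
holes comes from~\cite{CDGO}. The extension lemma is classical~\cite{CSJP} and
is used in~\cite{CZ} as well. Minimising on a ball around an isolated minimiser
of the limit is the method of Kohn and Sternberg~\cite{KS}. Absorbing the
critical term into the elastic energy is the idea of
\cite[Proposition~3.8]{CZ}, and our use of Fatou's lemma at that point is in the
spirit of Brezis and Lieb~\cite{BL}. No result of these papers is assumed: we
rely only on the textbook facts listed in Section~\ref{sec:tools}.

\medskip
Section~\ref{sec:main} contains the hypotheses and the statements. The
estimates for fixed $\eps$ are in Section~\ref{sec:prop}, and the theorems are
proved in Section~\ref{sec:conv}. In Section~\ref{sec:LdG} we recover the
application to the design of quartic potentials.

\section{Technical assumptions and the main results}\label{sec:main}

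We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that is independent of
$\eps$, of the index $i$ and of the maps under consideration. The parameter
$\eps>0$ is always taken small.

\paragraph*{Assumptions.}
Below, $\lambda_\Omega$, $\lambda_e$, $\lambda_b$, $\lambda_s$ and $\theta$ are
positive constants.

\begin{enumerate}[label=(H$_{\arabic*}$),ref=H$_{\arabic*}$]
\item\label{H1} $1<\alpha<3/2$.
\item\label{H2} For each $\eps$, the balls
 $B^i_\eps:=B(x^i_\eps,\lambda_\Omega\eps)$ are disjoint subsets of $\Omega$.
\item\label{H3} The measures $\mu_\eps:=\eps^3\sum_i\delta_{x^i_\eps}$ tend
 weakly$^*$ to the Lebesgue measure on $\Omega$ as $\eps\to0$.
\item\label{H4} $R^i_\eps=R_*(x^i_\eps)$ for a continuous map
 $R_*\colon\overline\Omega\to\mathrm{SO}(3)$.
\item\label{H5} $\mcP$ is the closure of a bounded Lipschitz domain, and
 $\R^3\setminus\mcP$ is connected.
\item\label{H6} $f_e\colon\mcS_0\otimes\R^3\to\R$ is differentiable,
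 $D\mapsto f_e(D)-\theta|D|^2$ is convex, and
 \[
  \lambda_e^{-1}|D|^2\le f_e(D)\le\lambda_e|D|^2,\qquad
  |\nabla f_e(D)|\le\lambda_e(1+|D|).
 \]
\item\label{H7} $f_b\colon\mcS_0\to\R$ is continuous and bounded below, and
 $|f_b(Q)|\le\lambda_b(1+|Q|^6)$.
\item\label{H8} $f_s\colon\mcS_0\times\mathbb S^2\to\R$ is continuous, and
 $|f_s(Q,\nu)|\le\lambda_s(1+|Q|^4)$.
\end{enumerate}
By \eqref{H1} and \eqref{H2}, we have $\mcP^i_\eps\subseteq B^i_\eps$,
$N_\eps\lesssim\eps^{-3}$ and $|\mcP_\eps|\lesssim\eps^{3\alpha-3}\to0$.

\begin{remark}
These are the hypotheses of~\cite{CZ}, except that \eqref{H5} and \eqref{H8}
are weaker. There, $\mcP$ is a convex body, and $f_s$ is continuous and
satisfies
\[
 |f_s(Q_1,\nu)-f_s(Q_2,\nu)|\lesssim(1+|Q_1|^3+|Q_2|^3)\,|Q_1-Q_2|,
\]
which gives \eqref{H8} on taking $Q_2=0$. Condition \eqref{H2} is written in
the form in which \cite{CZ} explains and uses it. The formula displayed there
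has the sum of $\dist(x^i_\eps,\partial\Omega)$ and
$\frac12\inf_{j\ne i}|x^j_\eps-x^i_\eps|$ where their minimum is meant. (With
the sum, one could list each centre twice, and so double $\mu_\eps$ without
changing $\mcF_\eps$.)
\end{remark}

\paragraph*{The homogenised functional.}
With $\nu_\mcP$ the inner unit normal to $\partial\mcP$, set
\begin{gather*}
 f_{hom}(Q,x):=\int_{\partial\mcP}f_s\bigl(Q,R_*(x)\nu_\mcP(y)\bigr)\dd\sigma(y),\\
 \mcF_0[Q]:=\int_\Omega\bigl(f_e(\nabla Q)+f_b(Q)+f_{hom}(Q,x)\bigr)\dd x .
\end{gather*}

\paragraph*{Main results.}
Fix $g\in H^{1/2}(\partial\Omega,\mcS_0)$. Let $H^1_g(\Omega)$ and
$H^1_g(\Omega_\eps)$ consist of the $\mcS_0$-valued $H^1$ maps, on $\Omega$ and
on $\Omega_\eps$ respectively, whose trace on $\partial\Omega$ is $g$. For $Q$
in $H^1(\Omega_\eps)$, let $E_\eps Q\in H^1(\Omega)$ be the extension of $Q$
that is harmonic inside each inclusion. The main theorem
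is~\cite[Theorem~2.1]{CZ}.

\begin{theorem}\label{th:local}
Assume \eqref{H1}--\eqref{H8}. Let $Q_0\in H^1_g(\Omega)$ and $\delta_0>0$ be
such that
\[
 \mcF_0[Q_0]<\mcF_0[Q]\qquad\text{whenever }Q\in H^1_g(\Omega),\quad
 0<\|Q-Q_0\|_{H^1(\Omega)}\le\delta_0 .
\]
Then, for all small $\eps$, the functional $\mcF_\eps$ has an $H^1$-local
minimiser $Q_\eps$ in $H^1_g(\Omega_\eps)$, and these can be chosen so that
$\|E_\eps Q_\eps-Q_0\|_{H^1(\Omega)}\to0$ as $\eps\to0$.
\end{theorem}

The same argument gives its companion for global minimisers,
\cite[Theorem~2.4]{CZ}.

\begin{theorem}\label{th:global}
Assume \eqref{H1}--\eqref{H8}, and that $f_b(Q)\ge\mu|Q|^6-C$ on $\mcS_0$ for
some $\mu,C>0$. Then, for all small $\eps$, the functional $\mcF_\eps$ attains
its minimum over $H^1_g(\Omega_\eps)$ at some $Q_\eps$. Every sequence
$\eps_j\to0$ has a subsequence along which $E_{\eps_j}Q_{\eps_j}$ converges
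strongly in $H^1(\Omega)$ to a minimiser of $\mcF_0$ over $H^1_g(\Omega)$.
\end{theorem}

\paragraph*{Additional notation.}
We call $J_\eps[Q]$ the surface term in~\eqref{eq:F}, including the factor
$\eps^{3-2\alpha}$, and we set $J_0[Q]:=\int_\Omega f_{hom}(Q,x)\dd x$ and
$\Omega_0:=\Omega$. When $Q$ is defined on all of $\Omega$, we apply
$\mcF_\eps$, $J_\eps$ and $E_\eps$ to its restriction to $\Omega_\eps$.

\section{Properties of the functional $\mcF_\eps$}\label{sec:prop}

\subsection{Analytical tools: Sobolev inequalities and extension}\label{sec:tools}

Throughout this section, $(p,q,r)$ is either $(2,4,6)$ or $(1,1,3/2)$. Only the
first triple is needed for Theorem~\ref{th:local}. We use the following facts
about a bounded, connected Lipschitz domain $D\subseteq\R^3$
(see~\cite{AF,Necas}). There is a bounded linear extension operator
$W^{1,p}(D)\to W^{1,p}(\R^3)$. The trace is bounded from $W^{1,p}(D)$ to
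$L^q(\partial D)$. Maps with zero mean satisfy the Sobolev-Poincar\'e
inequality $\|v\|_{L^r(D)}\le C_D\|\nabla v\|_{L^p(D)}$. The embedding
$H^1(D)\to L^4(D)$ and the trace $H^1(D)\to L^2(\partial D)$ are compact.

\begin{lemma}\label{lem:ext}
Every $u\in W^{1,p}(\Omega_\eps)$ has an extension $\tilde u\in W^{1,p}(\Omega)$
with $\|\nabla\tilde u\|_{L^p(\Omega)}\lesssim\|\nabla u\|_{L^p(\Omega_\eps)}$.
Moreover, for $Q\in H^1_g(\Omega_\eps)$ and $G\in H^1_g(\Omega)$,
\begin{equation}\label{eq:ext}
 \|E_\eps Q-G\|_{H^1(\Omega)}\lesssim
 \|\nabla(Q-G)\|_{L^2(\Omega_\eps)}+\|\nabla G\|_{L^2(\mcP_\eps)} .
\end{equation}
\end{lemma}

\begin{proof}
Fix an open ball $U\supseteq\mcP$ centred at the origin. By \eqref{H5},
$U\setminus\mcP$ is a connected Lipschitz domain. Given
$u\in W^{1,p}(U\setminus\mcP)$, subtract its mean, extend, and add the mean
back. By the Poincar\'e inequality, the resulting map satisfies
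$\|\nabla\tilde u\|_{L^p(U)}\lesssim\|\nabla u\|_{L^p(U\setminus\mcP)}$. This
bound is invariant under similarities, and using it in each of the disjoint
balls $x^i_\eps+\eps^\alpha U\subseteq B^i_\eps$ proves the first claim.

Next, write $E_\eps Q-G=E_\eps(Q-G)+(E_\eps G-G)$. Harmonic extensions minimise
the Dirichlet integral. Hence the gradients of the two terms have $L^2$-norms
at most $C\|\nabla(Q-G)\|_{L^2(\Omega_\eps)}$, by the first claim, and
$2\|\nabla G\|_{L^2(\mcP_\eps)}$. The Poincar\'e inequality in $H^1_0(\Omega)$
gives~\eqref{eq:ext}.
\end{proof}

\subsection{Unfolding the surface integral}

We rewrite $J_\eps$ as an integral over the fixed set
$\Sigma:=\Omega\times\partial\mcP$, with the measure
$\mathrm{d}x\dd\sigma(y)$. Functions on $\Omega$ are regarded as functions on
$\Sigma$ that do not depend on $y$. Let $u\in W^{1,p}(\Omega)$. If $x$ lies in
the cell $Y^i_\eps:=B^i_\eps\setminus\mcP^i_\eps$, set
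\[
 T_\eps u(x,y):=u(x^i_\eps+\eps^\alpha R^i_\eps y),\qquad
 R_\eps(x):=R^i_\eps,\qquad m_\eps(x):=\eps^3/|Y^i_\eps| ,
\]
the first in the sense of traces. If $x$ lies in no cell, set
$T_\eps u(x,y):=u(x)$, $R_\eps(x):=R_*(x)$ and $m_\eps(x):=0$. Then
$0\le m_\eps\lesssim1$, and a change of variables on each
$\partial\mcP^i_\eps$ gives
\begin{equation}\label{eq:identity}
 \eps^{3-2\alpha}\int_{\partial\mcP_\eps}f(u,\nu)\dd\sigma
 =\int_\Sigma m_\eps\,f(T_\eps u,R_\eps\nu_\mcP)\dd x\dd\sigma
\end{equation}
whenever $f(u,\nu)$ is integrable on $\partial\mcP_\eps$.

\begin{lemma}\label{lem:unfold}
Every $u\in W^{1,p}(\Omega)$ satisfies
\begin{equation}\label{eq:unfold}
 \|T_\eps u-u\|^q_{L^q(\Sigma)}\lesssim
 \eps^{3-2\alpha}\|\nabla u\|^q_{L^p(\Omega_\eps)} .
\end{equation}
\end{lemma}

\begin{proof}
Both sides depend only on the restriction of $u$ to $\Omega_\eps$, so by
Lemma~\ref{lem:ext} we may assume that
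$\|\nabla u\|_{L^p(\Omega)}\lesssim\|\nabla u\|_{L^p(\Omega_\eps)}$. Fix $i$,
and let $v$ be $u$ minus its mean over $B^i_\eps$. The trace inequality on
$\mcP$ and the Sobolev-Poincar\'e inequality on the unit ball give
\[
 \|v\|_{L^q(\partial\mcP^i_\eps)}\lesssim
 \|\nabla v\|_{L^p(\mcP^i_\eps)}+\|v\|_{L^r(\mcP^i_\eps)},\qquad
 \|v\|_{L^r(B^i_\eps)}\lesssim\|\nabla v\|_{L^p(B^i_\eps)} .
\]
The constants do not depend on $\eps$, because a dilation by $t$ multiplies all
these norms by the same factor $t^{2/q}=t^{3/p-1}=t^{3/r}$. Also,
$\int_{B^i_\eps}|v|^q\lesssim\eps\|v\|^q_{L^r(B^i_\eps)}$ by H\"older's
inequality, since $q/r=2/3$. As $\mcP^i_\eps\subseteq B^i_\eps$, we obtain
\[
 \int_{Y^i_\eps\times\partial\mcP}|T_\eps u-u|^q
 \lesssim\eps^{3-2\alpha}\int_{\partial\mcP^i_\eps}|v|^q+\int_{B^i_\eps}|v|^q
 \lesssim(\eps^{3-2\alpha}+\eps)\,\|\nabla u\|^q_{L^p(B^i_\eps)} .
\]
Now sum over $i$, using $q\ge p$, the disjointness of the balls and
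$\eps\le\eps^{3-2\alpha}$.
\end{proof}

Since $m_\eps$ is bounded and vanishes outside $\Omega_\eps$, the formulae
\eqref{eq:identity}, \eqref{eq:unfold} and the triangle inequality give
\begin{equation}\label{eq:trace}
 \eps^{3-2\alpha}\int_{\partial\mcP_\eps}|u|^q\dd\sigma\lesssim
 \|u\|^q_{L^q(\Omega_\eps)}+\eps^{3-2\alpha}\|\nabla u\|^q_{L^p(\Omega_\eps)} .
\end{equation}

\section{Convergence of local minimisers}\label{sec:conv}

\subsection{Convergence of the surface integral}

\begin{prop}\label{prop:J}
If $\eps_j\to0$ and $Q_j\rightharpoonup Q$ weakly in $H^1(\Omega,\mcS_0)$, then
$J_{\eps_j}[Q_j]\to J_0[Q]$. In particular, $\mcF_\eps[G]\to\mcF_0[G]$ as
$\eps\to0$ for every fixed $G\in H^1(\Omega,\mcS_0)$.
\end{prop}

\begin{proof}
We have $Q_j\to Q$ in $L^4(\Omega)$, so $T_{\eps_j}Q_j\to Q$ in $L^4(\Sigma)$
by \eqref{eq:unfold} and $\alpha<3/2$. Moreover, $R_{\eps_j}\to R_*$ uniformly
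by \eqref{H4}. Every subsequence of $(T_{\eps_j}Q_j)$ has a further subsequence
that converges a.e.\ and is dominated in $L^4$, so \eqref{H8} and dominated
convergence yield
\[
 f_s(T_{\eps_j}Q_j,R_{\eps_j}\nu_\mcP)\to f_s(Q,R_*\nu_\mcP)
 \qquad\text{in }L^1(\Sigma).
\]
For $\varphi\in C_c(\Omega)$, uniform continuity and \eqref{H3} give
$\int m_\eps\varphi\dd x=\int\varphi\dd\mu_\eps+o(1)\to\int\varphi\dd x$. Being
bounded, $m_\eps$ therefore tends to $1$ weakly$^*$ in $L^\infty(\Omega)$, and
we can pass to the limit in~\eqref{eq:identity}. The last assertion follows
because $|\mcP_\eps|\to0$.
\end{proof}

\subsection{A lower bound with remainder}

\begin{prop}\label{prop:lower}
For each closed ball $\mcB$ of $H^1_g(\Omega)$ there is $\eps_0>0$ such that
the following holds. Let $Q_j\in\mcB$ converge weakly to $Q$, and let either
$\eps_j\to\eps=0$, or $\eps_j=\eps\in(0,\eps_0]$ for all $j$. Then
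\begin{equation}\label{eq:lower}
 \mcF_\eps[Q]\le\liminf_{j\to\infty}
 \Bigl(\mcF_{\eps_j}[Q_j]-\frac\theta2\,d_j^2\Bigr),
 \qquad d_j:=\|\nabla(Q_j-Q)\|_{L^2(\Omega_{\eps_j})} .
\end{equation}
\end{prop}

\begin{proof}
Let $W_j:=Q_j-Q$, and let $\chi_j$ and $\chi$ be the indicator functions of
$\Omega_{\eps_j}$ and $\Omega_\eps$. Passing to a subsequence, we may assume
that the lower limit is a limit, and that $W_j\to0$ and $\chi_j\to\chi$ a.e.
By \eqref{H6},
\[
 f_e(\nabla Q_j)-\theta|\nabla W_j|^2\ge
 f_e(\nabla Q)+\nabla f_e(\nabla Q):\nabla W_j .
\]
Add $f_b(Q_j)$, multiply by $\chi_j$ and integrate. The term that is linear in
$\nabla W_j$ tends to zero, because $\chi_j\nabla f_e(\nabla Q)$ converges
strongly in $L^2(\Omega)$ and $\nabla W_j\rightharpoonup0$. Fatou's lemma and
\eqref{H7} then give
\[
 \mcF_\eps[Q]-J_\eps[Q]\le\liminf_{j\to\infty}
 \bigl(\mcF_{\eps_j}[Q_j]-J_{\eps_j}[Q_j]-\theta d_j^2\bigr).
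\]
It remains to show that
\begin{equation}\label{eq:Jlower}
 J_\eps[Q]\le\liminf_{j\to\infty}
 \Bigl(J_{\eps_j}[Q_j]+\frac\theta2\,d_j^2\Bigr).
\end{equation}
For $\eps=0$, this follows from Proposition~\ref{prop:J}. For $\eps>0$, by
compactness of the trace we may assume that $W_j\to0$ a.e.\ on
$\partial\mcP_\eps$. By \eqref{H8}, the functions
$f_s(Q_j,\nu)+8\lambda_s|W_j|^4$ are bounded below by
$-\lambda_s(1+8|Q|^4)\in L^1(\partial\mcP_\eps)$. Fatou's lemma and
\eqref{eq:trace}, applied to $W_j$, yield
\[
 J_\eps[Q]\le\liminf_{j\to\infty}
 \bigl(J_\eps[Q_j]+C\|W_j\|^4_{L^4(\Omega)}+C\eps^{3-2\alpha}d_j^4\bigr).
\]
Here $W_j\to0$ in $L^4(\Omega)$ and $d_j\le\diam\mcB$. Thus \eqref{eq:Jlower}
holds if $C\eps_0^{3-2\alpha}(\diam\mcB)^2\le\theta/2$.
\end{proof}

\subsection{Proof of Theorems~\ref{th:local} and~\ref{th:global}}

Both theorems follow from the next statement, for a suitable choice of the
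ball.

\begin{prop}\label{prop:ball}
Let $\mcB$ be a closed ball of $H^1_g(\Omega)$. For small $\eps$, the
functional $\mcF_\eps$ has a minimiser $Q_\eps$ on $\mcB$. Every sequence
$\eps_j\to0$ has a subsequence along which $E_{\eps_j}Q_{\eps_j}$ converges
strongly in $H^1(\Omega)$ to a minimiser of $\mcF_0$ on $\mcB$.
\end{prop}

\begin{proof}
The ball is weakly sequentially compact, so $Q_\eps$ exists for
$\eps\le\eps_0$, by \eqref{eq:lower} applied to a minimising sequence. Given
$\eps_j\to0$, extract a subsequence such that
$Q_j:=Q_{\eps_j}\rightharpoonup Q\in\mcB$. For any $G\in\mcB$ we have
$\mcF_{\eps_j}[Q_j]\le\mcF_{\eps_j}[G]\to\mcF_0[G]$ by
Proposition~\ref{prop:J}, so \eqref{eq:lower} gives
\begin{equation}\label{eq:final}
 \mcF_0[Q]+\frac\theta2\limsup_{j\to\infty}d_j^2\le\mcF_0[G].
\end{equation}
Hence $Q$ minimises $\mcF_0$ on $\mcB$, and the choice $G=Q$ shows that
$d_j\to0$. By \eqref{eq:ext} and $|\mcP_{\eps_j}|\to0$, we conclude that
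$E_{\eps_j}Q_j\to Q$ in $H^1(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $\mcB$ have centre $Q_0$ and radius $\delta_0$, and take $Q_\eps$ from
Proposition~\ref{prop:ball}. The only minimiser of $\mcF_0$ on $\mcB$ is $Q_0$,
so $E_\eps Q_\eps\to Q_0$ in $H^1(\Omega)$ as $\eps\to0$. By \eqref{eq:ext},
every $Q\in H^1_g(\Omega_\eps)$ then satisfies
\[
 \|E_\eps Q-Q_0\|_{H^1(\Omega)}\le C\|Q-Q_\eps\|_{H^1(\Omega_\eps)}+o(1),
\]
where $o(1)$ does not depend on $Q$. If $\eps$ is small and
$\|Q-Q_\eps\|_{H^1(\Omega_\eps)}\le\delta_0/(2C)$, it follows that
$E_\eps Q\in\mcB$, whence
$\mcF_\eps[Q]=\mcF_\eps[E_\eps Q]\ge\mcF_\eps[Q_\eps]$. So the restriction of
$Q_\eps$ to $\Omega_\eps$ is a local minimiser.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}]
Let $Q\in H^1_g(\Omega_\eps)$. The function $u:=1+|E_\eps Q|^4$ belongs to
$W^{1,1}(\Omega)$, and $|\nabla u|\le2|\nabla Q|^2+2|Q|^6$ on $\Omega_\eps$. By
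\eqref{H8} and \eqref{eq:trace} with $p=q=1$,
\[
 |J_\eps[Q]|\lesssim\int_{\Omega_\eps}(1+|Q|^4)\dd x
 +\eps^{3-2\alpha}\int_{\Omega_\eps}\bigl(|\nabla Q|^2+|Q|^6\bigr)\dd x .
\]
For small $\eps$, the lower bounds on $f_e$ and $f_b$ therefore imply
\[
 \mcF_\eps[Q]\ge\int_{\Omega_\eps}
 \Bigl(\frac{|\nabla Q|^2}{2\lambda_e}+\frac\mu2|Q|^6-C|Q|^4-C\Bigr)\dd x
 \ge\frac1{2\lambda_e}\|\nabla Q\|^2_{L^2(\Omega_\eps)}-C' .
\]
Fix $G_0\in H^1_g(\Omega)$. As $\mcF_\eps[G_0]$ stays bounded when $\eps\to0$,
this estimate and \eqref{eq:ext} provide a closed ball $\mcB$, centred at $G_0$
and independent of $\eps$, that contains $E_\eps Q$ whenever
$\mcF_\eps[Q]\le\mcF_\eps[G_0]$. The minimisers on $\mcB$ given by
Proposition~\ref{prop:ball} are thus global minimisers. Consequently
\eqref{eq:final} holds for every $G\in H^1_g(\Omega)$, and their limit is a
global minimiser of $\mcF_0$.
\end{proof}

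\section{Application to the Landau-de Gennes model}\label{sec:LdG}

We finish by deducing the design result \cite[Theorem~5.2]{CZ}. Assume
\eqref{H1}--\eqref{H4}, with $\mcP$ the closed unit ball. Let $f_e$ be a
positive definite quadratic form, and let
\[
 f_b(Q)=a\tr(Q^2)-b\tr(Q^3)+c\,(\tr(Q^2))^2,\qquad c>0 .
\]
Given target coefficients $(a',b',c')$, take
\[
 f_s(Q,\nu):=\frac{3(a'-a)}{4\pi}\,\nu\cdot Q^2\nu
 -\frac{15(b'-b)}{8\pi}\,(\nu\cdot Q\nu)(\nu\cdot Q^2\nu)
 +\frac{15(c'-c)}{8\pi}\,(\nu\cdot Q^2\nu)^2 .
\]
This is the density used in~\cite{CZ}, with the sign of the cubic term changed
to match the convention $-b\tr(Q^3)$.

\begin{theorem}
With these choices, every isolated $H^1$-local minimiser in $H^1_g(\Omega)$ of
\[
 \int_\Omega\Bigl(f_e(\nabla Q)+a'\tr(Q^2)-b'\tr(Q^3)+c'(\tr(Q^2))^2\Bigr)\dd x
\]
is the strong $H^1$-limit, as $\eps\to0$, of maps $E_\eps Q_\eps$ with $Q_\eps$
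a local minimiser of $\mcF_\eps$.
\end{theorem}

\begin{proof}
Assumptions \eqref{H5}--\eqref{H8} hold. For symmetric matrices $A$ and $B$,
the second and fourth moments of the sphere are
\[
 \int_{\mathbb S^2}\nu\cdot A\nu\dd\sigma=\frac{4\pi}3\tr A,\qquad
 \int_{\mathbb S^2}(\nu\cdot A\nu)(\nu\cdot B\nu)\dd\sigma
 =\frac{4\pi}{15}\bigl(\tr A\,\tr B+2\tr(AB)\bigr).
\]
On $\mcS_0$ we have $\tr Q=0$ and, by the Cayley-Hamilton theorem,
$2\tr(Q^4)=(\tr(Q^2))^2$. Hence
\[
 f_{hom}(Q,x)=(a'-a)\tr(Q^2)-(b'-b)\tr(Q^3)+(c'-c)(\tr(Q^2))^2 .
\]
The functional in the statement is therefore $\mcF_0$, and
Theorem~\ref{th:local} applies.
\end{proof}

\end{document}
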